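# Short proofs for a weighted two-phase Dirichlet eigenvalue problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the first Dirichlet eigenvalue of $-\operatorname{div}((1+\alpha m)\nabla\,\cdot)-m$ over densities $m$ with prescribed bounds and mean. We give short proofs of the three theorems of Mazari, Nadin and Privat on this problem: regular minimizers exist only in balls, the centered density is optimal among radial ones for small $\alpha$, and it is stable under deformations. All three proofs are organized around one scalar switching function. They also remove the restrictions on the dimension and on the symmetry of competitors.

## 1. Introduction and main results

In two-phase spectral optimization, one arranges two materials in a domain so as to make the first eigenvalue as small as possible. Mazari, Nadin and Privat [MNP] studied a variant motivated by population dynamics, in which the same density enters both the diffusion and the potential. To our knowledge, theirs are the only proofs of their three theorems. We reprove all three, using none of their lemmas.

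- For non-existence, one explicit test function replaces the theory of $H$-convergence, and analyticity replaces the Cauchy–Kovalevskaya and Carleman theorems.
- For optimality in the ball, two differential identities replace the compactness argument as $\alpha\to0$, the localization in Hausdorff distance and the path of homogenized problems.
- For stability, one integration by parts replaces the second-order expansion of the eigenfunction, the comparison of Fourier modes and the Bessel functions.

### 1.1 Mathematical setup

Let $\Omega\subset\mathbb R^n$ be a bounded connected open set with Lipschitz boundary. Let $0<m_0<\kappa$ and $\alpha\ge0$. Put
$$\mathcal M=\Big\{m\in L^\infty(\Omega):\ 0\le m\le\kappa,\ \int_\Omega m=m_0|\Omega|\Big\},\qquad Q(m,v)=\int_\Omega(1+\alpha m)|\nabla v|^2-mv^2 .$$
The eigenvalue $\lambda_\alpha(m)$ is the minimum of $Q(m,v)$ over $v\in H^1_0(\Omega)$ with $\|v\|_{L^2}=1$. It is simple and larger than $-\kappa$. Its eigenfunction is continuous on $\overline\Omega$, zero on $\partial\Omega$ and positive inside. The problem is
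$$\inf_{m\in\mathcal M}\lambda_\alpha(m).\tag{$P_\alpha$}$$
A density of the form $\kappa\mathbf 1_E$ is called *bang-bang*.

### 1.2 Main results

**General domains.**

**Theorem 1.** *Let $n\ge2$, $\alpha>0$, and let $\partial\Omega$ be connected. Every solution of $(P_\alpha)$ has the form $\kappa\mathbf 1_E$. If $\Gamma=\partial E\cap\Omega$ is a $C^2$ hypersurface, then $\Omega$ is a ball.*

As usual, $E$ lies locally on one side of $\Gamma$. Components of $\Gamma$ with the same phase on both sides can be discarded.

**Optimal densities in a ball.** Let $\mathbb B=\mathbb B(0,R)$. Choose $\mathbb B^*=\mathbb B(0,r^*)$ so that $m^*=\kappa\mathbf 1_{\mathbb B^*}\in\mathcal M$, and let $\mathbb S^*=\partial\mathbb B^*$. Define $d$ and $\alpha^*>0$ by
$$d=\min(R-r^*,R/2),\qquad \alpha^*(1+\alpha^*\kappa)=4^{1-n}(1/d+\kappa R)^{-2}.$$

**Theorem 2.** *Let $\Omega=\mathbb B$ and $n\ge1$. For every $\alpha\ge0$, problem $(P_\alpha)$ has a radial bang-bang solution. If $\alpha\le\alpha^*$, its only solution is $m^*$.*

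This contains [MNP, Theorem 2], where competitors are radial and the second assertion requires $n\le3$. It also contains [MNP, Corollary 1], because $\alpha^*$ does not depend on $m_0$ when $m_0\le2^{-n}\kappa$.

**Stability under deformations.** For $V\in W^{3,\infty}(\mathbb R^n;\mathbb R^n)$, let $E_t=(\mathrm{Id}+tV)\mathbb B^*$. Given a multiplier $\Lambda_\alpha$, set
$$L(t)=\lambda_\alpha(\kappa\mathbf 1_{E_t})-\Lambda_\alpha|E_t|.$$

**Theorem 3.** *Let $\Omega=\mathbb B$ and $n\ge2$. For each $\alpha\ge0$ there is $\Lambda_\alpha$ such that $L'(0)=0$ for all $V$. Moreover, there is $C>0$ such that*
$$L''(0)\ge C\|V\cdot\nu\|^2_{L^2(\mathbb S^*)}\qquad\text{whenever }0\le\alpha\le\alpha^*\text{ and }\int_{\mathbb B^*}\operatorname{div}V=0 .$$

The case $n=2$ is [MNP, Theorem 3]. The second-order condition there must also be read for small $\alpha$, since it can fail otherwise (Section 5.4).

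### 1.3 Notations

We write
$$k=1+\alpha\kappa,\qquad\beta=\alpha/k,\qquad a=a_m=1-\beta m\in[1/k,1],\qquad\sigma=1/a .$$
Radial functions are identified with functions of $r=|x|$. At an interface, $\nu$ points out of the phase $\{m=\kappa\}$, and $[\![F]\!]=F_{\rm int}-F_{\rm ext}$.

## 2. Preliminaries

### 2.1 Relaxed energy and switching function

The coefficient $1/a_m$ is the harmonic mean of the two conductivities. Its use goes back to Murat and Tartar [MT] and is central in [CL, CD, MNP]. Define
$$J(m,v)=\int_\Omega\frac{|\nabla v|^2}{a_m}-mv^2 .$$
Since $(1+\alpha m)a_m=1+\alpha\beta m(\kappa-m)$, we have
$$Q(m,v)-J(m,v)=\alpha\beta\int_\Omega m(\kappa-m)\frac{|\nabla v|^2}{a_m}\ge0,\tag{1}$$
with equality if $m$ is bang-bang.

Let $\underline\lambda$ be the infimum of $J(m,v)$ over $m\in\mathcal M$ and normalized $v\in H^1_0(\Omega)$. An *optimal pair* is a minimizer $(m,u)$ with $u\ge0$. Then $u$ is the first eigenfunction of
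$$-\operatorname{div}(\sigma\nabla u)=(\lambda+m)u,\tag{2}$$
with $\lambda=\underline\lambda>-\kappa$. As in [MNP], the *switching function* is
$$\Psi=\beta|\sigma\nabla u|^2-u^2 .$$

**Lemma 1.** *For an optimal pair, there is $\mu\in\mathbb R$ such that $\Psi\le\mu$ a.e. on $\{m>0\}$ and $\Psi\ge\mu$ a.e. on $\{m<\kappa\}$.*

*Proof.* Differentiating $J(\cdot,u)$ along segments gives $\int(\tilde m-m)\Psi\ge0$ for all $\tilde m\in\mathcal M$. Hence $\operatorname{ess\,sup}_{\{m>0\}}\Psi\le\operatorname{ess\,inf}_{\{m<\kappa\}}\Psi$. Otherwise, moving a little mass from the first set to the second would make the integral negative. ∎

### 2.2 Lamination

The next lemma is needed only for Theorem 1. Its proof is the classical laminate of [MT], with layers following the level sets of the test function.

**Lemma 2.** $\inf_{\mathcal M}\lambda_\alpha=\underline\lambda$.

*Proof.* By (1), it suffices to show that $J(m,v)\ge\inf\lambda_\alpha$ for every admissible pair.

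A function with values in $[0,\kappa]$ and mean $m_0+o(1)$ can be brought into $\mathcal M$ by a convex combination with $0$ or $\kappa$. This changes it by $o(1)$ uniformly. By this observation and mollification, we may assume that $m$ is Lipschitz and $v\in C_c^\infty(\Omega)$.

Let $s_\varepsilon$ be the fractional part of $v/\varepsilon$, and set
$$w_\varepsilon=\varepsilon\big(\min(\kappa s_\varepsilon,m)-ms_\varepsilon\big),\qquad m_\varepsilon=\begin{cases}\kappa\mathbf 1_{\{\kappa s_\varepsilon<m\}}&\text{where }\nabla v\ne0,\\ m&\text{where }\nabla v=0.\end{cases}$$
The expression $\min(\kappa s,m)-ms$ vanishes at $s=0$ and $s=1$. So $w_\varepsilon$ is Lipschitz with compact support, and
$$w_\varepsilon=O(\varepsilon),\qquad\nabla w_\varepsilon=(m_\varepsilon-m)\nabla v+O(\varepsilon)\quad\text{a.e.}$$
Thus $(m_\varepsilon-m)\nabla v\rightharpoonup0$ weakly-$*$. Since $m_\varepsilon=m$ where $\nabla v=0$, it follows that $m_\varepsilon\rightharpoonup m$.

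The function $v_\varepsilon=v-\beta w_\varepsilon/a_m$ satisfies $\nabla v_\varepsilon=(a_{m_\varepsilon}/a_m)\nabla v+O(\varepsilon)$. Where $\nabla v\neq0$, we have $1+\alpha m_\varepsilon=1/a_{m_\varepsilon}$. Therefore
$$Q(m_\varepsilon,v_\varepsilon)=\int_\Omega\Big(\frac{a_{m_\varepsilon}}{a_m^2}|\nabla v|^2-m_\varepsilon v^2\Big)+O(\varepsilon)\longrightarrow J(m,v).$$
Correcting the mean of $m_\varepsilon$ as above finishes the proof. ∎

## 3. Proof of Theorem 1

### 3.1 Background material and bibliographical comments

Like [MT, CL, CD, MNP], we derive an overdetermined condition on the interface and apply Serrin's theorem. Continuation of radial symmetry by analyticity appears for $\alpha=0$ in [LLNP]. We use two classical results.

- **Transmission regularity** [LU, Ch. 3, §16], [LV]. Let $\sigma$ be a positive constant on each side of a $C^2$ hypersurface. A weak solution of $\operatorname{div}(\sigma\nabla u)\in L^\infty$ is $C^1$ up to the hypersurface from each side. Its tangential gradient and its normal flux agree on the two sides.
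- **Serrin's theorem** [S, Theorem 2]. Let $D$ be a bounded connected $C^2$ domain and $F\in C^1(\mathbb R)$. Suppose that $v\in C^2(\overline D)$ is positive and solves $-\Delta v=F(v)$ in $D$, with $v=0$ and $\partial_\nu v$ constant on $\partial D$. Then $D$ is a ball and $v$ is radial.

### 3.2 The proof

Let $m$ solve $(P_\alpha)$, with eigenfunction $u$ and eigenvalue $\lambda$. By Lemma 2 and (1), $(m,u)$ is an optimal pair and $Q(m,u)=J(m,u)$.

**Step 1: $m$ is bang-bang.** On $A=\{0<m<\kappa\}$, identity (1) gives $\nabla u=0$ a.e., and Lemma 1 then gives $u^2=-\mu$ a.e.

If $|A|>0$, choose $h\ne0$ vanishing outside $A$ with $m+h\in\mathcal M$. Then $Q(m+h,u)=\lambda+\mu\int h=\lambda$. So $u$ is also the first eigenfunction for $m+h$, with the same eigenvalue. Subtracting the two equations and using $h\nabla u=0$ gives $hu=0$, a contradiction. Hence $m=\kappa\mathbf 1_E$.

**Step 2: conditions on the interface.** Assume that $\Gamma$ is $C^2$. It is nonempty because $0<m_0<\kappa$. Let $\tau$ be the tangential gradient of $u$ on $\Gamma$, and let $f=-\sigma\partial_\nu u$. Lemma 1, applied on both sides, gives
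$$\beta(k^2|\tau|^2+f^2)-u^2\le\mu\le\beta(|\tau|^2+f^2)-u^2 .$$
Since $k>1$, we get $\tau=0$ and $\beta f^2=\mu+u^2$. Thus $u$ and $f$ are constant on each component of $\Gamma$.

Moreover, $f$ never vanishes. If $f(x)=0$, then $\mu=-u(x)^2$. In $E$ we have $-u^2\le\Psi\le\mu$, so $u\ge u(x)$ there. Since $-k\Delta u=(\lambda+\kappa)u>0$ in $E$, Hopf's lemma gives $f(x)\ne0$, a contradiction.

**Step 3: an innermost ball.** Each component of $\Gamma$ is compact, because $u$ is a positive constant on it and vanishes on $\partial\Omega$. By the Jordan–Brouwer theorem, it encloses a bounded domain. The closure of that domain lies in $\Omega$, because $\partial\Omega$ is connected. A compact subset of $\Omega$ meets only finitely many components of $\Gamma$, so one of these domains, $D$, is disjoint from $\Gamma$.

In $D$ we have $-\Delta u=bu$ for a constant $b$, and $u=c>0$ on $\partial D$. Also $b\ne0$, since otherwise $u\equiv c$ and $f=0$. The function $v=\operatorname{sign}(b)(u-c)$ satisfies
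$$-\Delta v=bv+|b|c=|b|u>0,$$
so it is positive in $D$. It belongs to $C^2(\overline D)$ by a routine bootstrap, given in the Appendix. By Serrin's theorem, $D$ is a ball, which we center at $0$, and $u$ is radial in $D$.

**Step 4: propagation of symmetry.** Call a component $G$ of $\Omega\setminus\Gamma$ *symmetric* if all the derivatives $(x_i\partial_j-x_j\partial_i)u$ vanish in $G$. Since $u$ is analytic in $G$, it suffices to check this on a nonempty open subset. The component $D$ is symmetric.

Let a component $\Sigma$ of $\Gamma$ separate a symmetric $G$ from another component $G'$. On $\Sigma$, the gradient of $u|_G$ is nonzero, normal to $\Sigma$ and collinear with $x$. Hence $|x|$ is constant on $\Sigma$, and $\Sigma$ is a sphere centered at $0$.

In a thin shell around $\Sigma$, the density $m$ is radial. So for any rotation $O$, the function $w=u\circ O-u$ solves (2) in that shell. It vanishes on the side of $G$, where the values of the coefficients are therefore irrelevant. Thus $w$ is a weak solution, in the whole shell, of the constant-coefficient equation that holds in $G'$. It is then analytic, hence zero, and $G'$ is symmetric.

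As $\Omega$ is connected, every component is symmetric. So $u$, extended by zero, is radial in $\mathbb R^n$. The set $\Omega=\{u>0\}$ is connected, invariant under rotations and contains $0$. It is a ball. ∎

## 4. Proof of Theorem 2

### 4.1 Outline and bibliographical comments

We first find a radial optimal pair. We then determine the shape of its switching function and deduce that its density is bang-bang. By (1), that density solves $(P_\alpha)$.

The rearrangement below is that of Alvino and Trombetti [AT], applied to two-phase conductors in [CMS]. What makes it work here is that $a_m$ and the potential are both affine in $m$, so one rearranged density serves both terms of $J$. The small-contrast argument of [MNP] builds on [L], and the one-dimensional problem was treated in [CDP]. Step 4 is in the spirit of Kelley's test for singular controls [K].

### 4.2 Step 1: reduction to a radial pair

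Optimal pairs exist. Indeed, take a minimizing sequence with $v_j\ge0$, $m_j\rightharpoonup m$ weakly-$*$ and $v_j\rightharpoonup v$ in $H_0^1$. Then $\int m_jv_j^2\to\int mv^2$. For the gradient term, pass to the limit in
$$\int\frac{|\nabla v_j|^2}{a_{m_j}}\ge\int2P\cdot\nabla v_j-a_{m_j}|P|^2,\qquad P=\nabla v/a_m .$$

Let $v^\sharp\in H_0^1(\mathbb B)$ denote the Schwarz rearrangement of $v$.

**Lemma 3.** *For $m\in\mathcal M$ and $0\le v\in H^1_0(\mathbb B)$, there is a radial $m^\sharp\in\mathcal M$ such that $J(m^\sharp,v^\sharp)\le J(m,v)$ and*
$$\int m\,\chi(v)=\int m^\sharp\chi(v^\sharp)\quad\text{for all Borel }\chi\ge0.\tag{3}$$

*Proof.* The Radon–Nikodym theorem gives a Borel function $b$, with values in $[0,\kappa]$, such that $\int m\chi(v)=\int b(v)\chi(v)$ for all such $\chi$. Set $m^\sharp=b(v^\sharp)$. Equimeasurability gives (3). In particular $m^\sharp\in\mathcal M$, and the potential term of $J$ is unchanged.

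Each level set of $v^\sharp$ is either a sphere or a region where $\nabla v^\sharp=0$ a.e. So there is a Borel $g\ge0$ with $g(v^\sharp)=|\nabla v^\sharp|/a_{m^\sharp}$ a.e. The coarea formula and the isoperimetric inequality give $\int g(v)|\nabla v|\ge\int g(v^\sharp)|\nabla v^\sharp|$. Using (3) with $\chi=g^2$, we obtain
$$\int\frac{|\nabla v|^2}{a_m}\ge\int2g(v)|\nabla v|-a_mg(v)^2\ge\int2g(v^\sharp)|\nabla v^\sharp|-a_{m^\sharp}g(v^\sharp)^2=\int\frac{|\nabla v^\sharp|^2}{a_{m^\sharp}}.\qquad∎$$

Hence there is a radial optimal pair with $u$ nonincreasing.

### 4.3 Step 2: the shape of the switching function

Let $m\in\mathcal M$ be any radial density, and let $(\lambda,u)$ be the first eigenpair of (2). The flux $q=-u'/a$ satisfies
$$r^{n-1}q(r)=\int_0^r(\lambda+m)u\,t^{n-1}dt.\tag{4}$$
So $q$ is Lipschitz and $q(0)=0$. Also $q(R)>0$, since $u>0$ in $\mathbb B$ and the Cauchy data at $R$ cannot both vanish.

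Put $y=\beta q/u$ and $\theta=1+\beta\lambda$, which is positive because $\lambda>-\kappa$. Using $\Psi=\beta q^2-u^2$ and $a+\beta m=1$, differentiation on $(0,R)$ gives
$$(r^{n-1}y)'=r^{n-1}\Big(\theta+a\frac{\Psi}{u^2}\Big),\tag{5}$$
$$\Psi'=2qu\Big(\theta-(n-1)\frac yr\Big).\tag{6}$$
The density has cancelled from (6). In particular $\Psi$ is $C^1$ on $(0,R)$.

**Lemma 4.** *Suppose that $q>0$ on $(0,R]$.*

1. *$\Psi'>0$ at every point of $(0,R)$ where $\Psi\le0$. Hence $\{\Psi\le0\}$ is an interval starting at $0$, on which $\Psi$ is strictly increasing.*
2. *If $\alpha\le\alpha^*$, this interval contains $r^*$.*

*Proof.* Both claims are clear if $\beta=0$. Otherwise $\Psi(0)<0<\Psi(R)$. Let $\rho$ be the first zero of $\Psi$. Integrating (5) gives $y\le\theta r/n$ on $(0,\rho]$. If $r>\rho$ and $\Psi(r)\le0$, then
$$y(r)\le\sqrt\beta=y(\rho)\le\theta r/n$$
as well. In both cases, (6) gives $\Psi'\ge2qu\theta/n>0$.

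For the second claim, let $r_1=R-d=\max(r^*,R/2)$. Since $u(r_1)=\int_{r_1}^Raq$, some $s\in[r_1,R]$ satisfies $q(s)\le ku(r_1)/d$. As $u$ decreases and $\lambda+m\ge-\kappa$, formula (4) gives
$$r_1^{n-1}q(r_1)\le s^{n-1}q(s)+\kappa R^nu(r_1).$$
Thus $q(r_1)\le2^{n-1}k(1/d+\kappa R)u(r_1)$. Since $\beta k^2=\alpha(1+\alpha\kappa)$, the definition of $\alpha^*$ yields $\Psi(r_1)\le0$. ∎

From now on, $(m,u)$ is any radial optimal pair with $u$ nonincreasing, so $q\ge0$. We check that Lemma 4 applies to it.

Let $r_0<R$ be the largest zero of $q$. On $(r_0,R)$ we have $\Psi\ge-u^2>\Psi(r_0)$. Suppose that $\Psi(r_0)\ge\mu$. Then $m=0$ on $(r_0,R)$, so (4) and $q(R)>0$ force $\lambda>0$. Now (4) gives $r_0=0$, hence $m\equiv0$, which is impossible.

So $\Psi(r_0)<\mu$ and $m=\kappa$ near $r_0$. By (4), $r^{n-1}q$ is strictly increasing near $r_0$. Since $q\ge0$, this forces $r_0=0$, as required.

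### 4.4 Step 3: conclusion for $\alpha\le\alpha^*$

If $\mu\le0$, Lemmas 1 and 4 show that $m$ equals $\kappa$ on a centered ball and $0$ outside it. That is, $m=m^*$.

For $\alpha\le\alpha^*$, this is the only possibility. Indeed, if $\mu>0$, Lemma 4 would give $\Psi<\mu$, hence $m=\kappa$, on a ball strictly larger than $\mathbb B^*$. Thus $\lambda_\alpha(m^*)=\underline\lambda$, and $m^*$ solves $(P_\alpha)$.

For uniqueness, let $\tilde m$ be any solution, with eigenfunction $v$. By (1) and Lemma 3, both $(\tilde m,v)$ and $(\tilde m^\sharp,v^\sharp)$ are optimal pairs. So $\tilde m^\sharp=m^*$, and $\nabla v^\sharp\ne0$ a.e. in $\mathbb B$. Let $t=v^\sharp(r^*)$. Taking $\chi=\mathbf 1_{(t,\infty)}$ in (3) shows that $\tilde m=\kappa\mathbf 1_{\{v>t\}}$.

For $w=v+(\sqrt k-1)(v-t)_+$, equality of the two energies now reads $\int|\nabla w|^2=\int|\nabla w^\sharp|^2$. The Brothers–Ziemer theorem [BZ] states that this equality, together with $\nabla w^\sharp\ne0$ a.e. on $\{0<w^\sharp<\sup w\}$, makes $w$ a translate of $w^\sharp$. Both functions are positive exactly on $\mathbb B$. So $w=w^\sharp$ and $\tilde m=m^*$.

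### 4.5 Step 4: existence for every $\alpha$

It remains to show that $m$ is bang-bang when $\mu>0$. Suppose that $A=\{r:0<m(r)<\kappa\}$ has positive measure. Almost everywhere on $A$ we have $\Psi=\mu$, hence $\Psi'=0$, hence
$$(n-1)y=\theta r.$$
In particular $n\ge2$ and $\beta>0$.

Choose a radial $h\ne0$, vanishing outside $A$ and near $0$ and $R$, such that $m+h\in\mathcal M$ and $\int_0^Rhy\,dr=0$. This is possible because only two linear conditions are imposed. Then $\phi(r)=\int_0^rhy$ has compact support in $(0,R)$, and $v=ue^\phi$ satisfies $v'=-a_{m+h}\,qe^\phi$. Testing (2) against $ue^{2\phi}$ gives
$$\int_{\mathbb B}(\lambda+m)v^2=\int_{\mathbb B}(a_m-2\beta h)q^2e^{2\phi}.$$
Therefore
$$J(m+h,v)-\lambda\int_{\mathbb B}v^2=\int_{\mathbb B}h\Psi e^{2\phi}=\mu\int_{\mathbb B}h(e^{2\phi}-1).$$

Let $G(s)=\int_0^s(e^{2t}-1)\,dt\ge0$. Since $\theta rh=(n-1)\phi'$, an integration by parts gives
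$$\theta\int_0^Rh(e^{2\phi}-1)r^{n-1}dr=-(n-1)(n-2)\int_0^RG(\phi)\,r^{n-3}dr\le0 .$$
So $(m+h,v)$ is an optimal pair too, after normalization. Its flux is $qe^\phi$, so it has the same $y$ and the same $\Psi/u^2$ as $(m,u)$. Writing (5) for both pairs gives $a_{m+h}\Psi=a_m\Psi$, that is, $\beta\mu h=0$. This contradiction proves Theorem 2. ∎

## 5. Proof of Theorem 3

Two-phase shape Hessians are computed in [DK, MNP], and the case $\alpha=0$ is studied in [M]. We use the classical device of dividing by a positive solution, here $-u'$.

### 5.1 Preliminaries

Take $m=m^*$ and keep the notation of Section 4.3. The function $r^{n-1}q$ increases on $(0,r^*)$, is monotone on $(r^*,R)$, and is positive at $R$. Hence $q>0$ on $(0,R]$.

Put $g=V\cdot\nu$ on $\mathbb S^*$. We may cut off $V$ near $\partial\mathbb B$. Let $u_t$ be the normalized eigenfunction for $E_t$, and let $f_t=-\sigma\partial_{\nu_t}u_t$ be its flux on $\partial E_t$.

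Pulling back by $\mathrm{Id}+tV$ gives a transmission problem across $\mathbb S^*$, with piecewise $C^{1,1}$ coefficients that are smooth in $t$. We apply the implicit function theorem, using the simplicity of the eigenvalue and Schauder theory for transmission problems [LU, Ch. 3, §16]. It shows that the pulled-back eigenpair is smooth in $t$, with the eigenfunction valued in piecewise $C^{2,1/2}$. This standard fact is also the starting point in [DK, MNP].

### 5.2 The first and second derivatives

Let $V_t=V\circ(\mathrm{Id}+tV)^{-1}$. Differentiating the pulled-back Rayleigh quotient gives $\int T:DV_t$, where
$$T=\big(\sigma|\nabla u_t|^2-(\lambda+m)u_t^2\big)\mathrm{Id}-2\sigma\nabla u_t\otimes\nabla u_t$$
and the coefficients are those of $E_t$. This tensor is divergence free in each phase, so we obtain Hadamard's formula
$$L'(t)=\int_{\partial E_t}\Big(\kappa\big(\alpha|\nabla_\tau u_t|^2+\beta f_t^2-u_t^2\big)-\Lambda_\alpha\Big)V_t\cdot\nu_t .$$
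With $\Lambda_\alpha=\kappa\Psi(r^*)$, the integrand vanishes at $t=0$. Hence $L'(0)=0$.

For $x\in\mathbb S^*$, let $\xi$ and $\dot f$ be the derivatives at $t=0$ of $u_t(x+tV(x))$ and $f_t(x+tV(x))$. Since $|\nabla_\tau u_t|^2=O(t^2)$,
$$L''(0)=2\kappa\int_{\mathbb S^*}(\beta q\dot f-u\xi)\,g.\tag{7}$$

Assume now that $\int_{\mathbb S^*}g=0$, so that the eigenvalue has zero first derivative. In each phase, $z=\partial_tu_t|_{t=0}$ solves $-\sigma\Delta z=(\lambda+m)z$, and $z=0$ on $\partial\mathbb B$. On both sides of $\mathbb S^*$, the chain rule gives
$$\xi=z-aqg,\qquad\dot f=-\sigma\partial_rz+q'g.\tag{8}$$
By (8) and $\int g=0$, the spherical mean of $z$ and its flux have no jump. That mean therefore solves (2) and is a multiple of $u$. The normalization gives $\int uz=0$, so $z$ has zero mean on every centered sphere.

### 5.3 Analysis of the quadratic form

Set $\zeta=z/(aq)$. Differentiating the radial equation shows that, in each phase, $aq=-u'$ solves the same equation as $z$ with the added potential $\sigma(n-1)/r^2$. Consequently
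$$\operatorname{div}(aq^2\nabla\zeta)+\frac{n-1}{r^2}aq^2\zeta=0\quad\text{in each phase}.\tag{9}$$
On both sides of $\mathbb S^*$, (8) becomes
$$aq\zeta=\xi+aqg,\qquad q\,\partial_r\zeta=-\dot f-\sigma q'\xi/q.\tag{10}$$
From $q'=(\lambda+m)u-(n-1)q/r$ and (6), we find
$$[\![a]\!]=-\beta\kappa,\qquad[\![q']\!]=\kappa u,\qquad[\![\sigma q']\!]=\gamma q,\qquad\text{where }\gamma=\frac{k\kappa\Psi'(r^*)}{2q(r^*)^2}.$$

Multiply (9) by $\zeta$ and integrate over each phase. The origin contributes nothing, since $z(0)=0$ and $q$ is comparable to $r$ there. Using (10), we get
$$I:=\int_{\mathbb B\setminus\mathbb S^*}aq^2\Big(|\nabla\zeta|^2-\frac{n-1}{r^2}\zeta^2\Big)=\int_{\mathbb S^*}[\![aq^2\zeta\,\partial_r\zeta]\!]=\int_{\mathbb S^*}\kappa(\beta q\dot f-u\xi)g-\gamma\xi^2 .$$
Comparison with (7) gives the identity
$$\tfrac12L''(0)=I+\gamma\int_{\mathbb S^*}\xi^2.\tag{11}$$

Since $\zeta$ has zero mean on spheres, the Poincaré inequality on each sphere shows that its tangential gradient absorbs the negative term in $I$. We keep only the radial derivative outside $\mathbb B^*$, where $a=1$. The Cauchy–Schwarz inequality along rays, with $\zeta=0$ on $\partial\mathbb B$, then gives
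$$I\ge\int_{\mathbb B\setminus\mathbb B^*}q^2(\partial_r\zeta)^2\ge\omega\int_{\mathbb S^*}(\xi+qg)^2,\qquad\frac1\omega=\int_{r^*}^R\Big(\frac{r^*}{r}\Big)^{n-1}\frac{q(r^*)^2}{q(r)^2}\,dr .$$
For $\alpha\le\alpha^*$, Lemma 4 gives $\gamma>0$. Minimizing $\omega(\xi+qg)^2+\gamma\xi^2$ over $\xi$, we conclude that
$$L''(0)\ge\frac{2\omega\gamma}{\omega+\gamma}\,q(r^*)^2\,\|g\|^2_{L^2(\mathbb S^*)}.\tag{12}$$
The constant is positive and continuous in $\alpha\in[0,\alpha^*]$, because $\lambda$, $u$ and $q$ depend continuously on $\alpha$. It therefore has a positive minimum, which proves Theorem 3. ∎

### 5.4 Concluding remark: the smallness of $\alpha$ is needed

For a translation, $g$ is a first spherical harmonic. Projecting as in Section 5.2 shows that $\zeta=Z(r)g$, and (9) becomes $(r^{n-1}q^2Z')'=0$ in each phase. So $Z$ is constant in $\mathbb B^*$, and both lower bounds on $I$ are equalities. The jump of the second relation in (10) gives $\omega(\xi+qg)+\gamma\xi=0$. Thus (12) is an equality whenever $\omega+\gamma\neq0$.

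Fix $\alpha>0$ and let $r^*\to R$. Then $q/q(r^*)\to1$ uniformly on $[r^*,R]$ and $u(r^*)/q(r^*)\to0$. Hence $\omega\to\infty$ and $\gamma\to-\alpha\kappa(n-1)/R$, so eventually $L''(0)<0$. A related instability under translations, for an insulation problem, is proved in [CV].

## Appendix. Boundary regularity in Step 3 of Theorem 1

Since $\partial D$ is $C^2$, we have $v\in W^{2,p}(D)$ for all finite $p$ [GT, Theorem 9.15]. The function $P=|\nabla v|^2$ is a positive constant on $\partial D$, and $\Delta P=2|D^2v|^2-2bP\in L^p$. By the same theorem, $P\in C^{1,1/2}(\overline D)$. Therefore
$$\operatorname{div}\frac{\nabla v}{|\nabla v|}=P^{-1/2}\Delta v-\tfrac12P^{-3/2}\nabla v\cdot\nabla P$$
is $C^{0,1/2}$ near $\partial D$, up to the boundary.

As $t\downarrow0$, the level sets $\{v=t\}$ converge to $\partial D$ as local $C^1$ graphs. Passing to the limit in the weak form of their mean curvature equation shows that $\partial D$ has $C^{0,1/2}$ mean curvature. Schauder theory [GT, Lemma 6.16 and Theorem 6.14] then gives $\partial D\in C^{2,1/2}$ and $v\in C^{2,1/2}(\overline D)$.
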